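\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, amsmath}

\newcommand{\X}{\mathsf{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OX}{\mathcal{O}_{\mathsf{X}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{example}[thm]{Example}

\title{Shift spaces with irreducible Krieger covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bates, Eilers and Pask proved that the left Krieger cover of an irreducible
strictly sofic shift is reducible when the shift has almost finite type. We
replace this sufficient condition by a necessary and sufficient one, which
involves only pairs of vertices of the left Fischer cover. If that cover has $n$
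vertices, reducibility is detected by a periodic point of period at most
$\binom n2$, and this bound is optimal. Reducibility, and simplicity of the
Matsumoto algebra, can be decided in polynomial time from the left Fischer cover,
but are PSPACE-complete problems if the right Fischer cover is given. We also
settle what happens to the theorem of Bates, Eilers and Pask for shifts which are
not sofic: it fails for the left Krieger cover alone, but one of the left and
right Krieger covers is always reducible.
\end{abstract}

\maketitle

\section{Introduction}

The left Krieger cover of a sofic shift is canonical \cite{kri}, and the
arrangement of its irreducible components is a flow invariant which governs the
ideals of the associated Matsumoto algebra \cite{bep,c}. The first question about
this invariant is when there is only one component. Bates, Eilers and Pask showed
in \cite[Theorem 4.6]{bep} that this never happens for an irreducible strictly
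sofic shift of almost finite type (AFT). Their examples show that both behaviours
occur outside the AFT class, and they did not obtain a characterisation. The
purpose of this paper is to give one, and to find out how much of their theorem
depends on the shift being sofic.

An early strictly sofic example with irreducible covers, due to U.-R.~Fiebig, is
recorded in \cite{bm}; further work on Krieger covers is announced there, which we
have not seen. Sofic $\beta$-shifts give more examples \cite{jbeta}. Johansen
\cite{joh} divided the Krieger cover into layers and found the range of the
invariant of \cite{bep}, and Costa and Steinberg \cite{cs} recovered that
invariant from the syntactic semigroup. The cover can be computed from a
presentation with $n$ vertices by a subset construction \cite{nasu,joh,th2}, which
may involve exponentially many sets. Dokuchaev and Exel \cite{de} characterised
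simplicity of the algebra of any subshift by cofinality conditions which range
over all finite sets of words and all rays. To our knowledge no criterion of
polynomial size was known, in contrast with several other properties of sofic
shifts (see \cite{cf}).

In Section \ref{sec:bg} we describe the covers in a form that suits arbitrary
shift spaces. In Section \ref{sec:sync} we show that only synchronised shifts can
have an irreducible left Krieger cover.

In Section \ref{sec:main} we prove our main result. The vertices of the left
Fischer cover are predecessor sets, so they are ordered by inclusion. Theorem
\ref{thm:main} states that the left Krieger cover of an irreducible sofic shift is
irreducible if and only if \emph{any two vertices of the left Fischer cover which
carry circuits with the same label have a common upper bound}. It also states that
only periodic points of period at most $\binom n2$ need be examined, where $n$ is
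the number of vertices. Example \ref{ex:sharp} shows that this bound is optimal
for every $n\ge2$. The theorem of \cite{bep} is recovered in Corollary
\ref{cor:aft}, and Corollary \ref{cor:simple} identifies the sofic shifts with a
simple Matsumoto algebra. In Section \ref{sec:decide} we deduce that reducibility
can be decided in time $O(|\A|n^2+n^3)$ from the left Fischer cover, where $\A$ is
the alphabet. We then show that the problem is PSPACE-complete when the right
Fischer cover is given instead.

In Section \ref{sec:nonsofic} we keep the AFT hypothesis, in the form that the
left Fischer cover is right-closing, and no longer assume that the shift is sofic.
Example \ref{ex:counter} shows that the left Krieger cover may then be irreducible
although the shift is not of finite type. Theorem \ref{thm:twosided} gives the
statement that survives: the left and right Krieger covers are both irreducible
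exactly when the shift is of finite type. In Section \ref{sec:alg} we show that
the results of \cite{bep} on the Matsumoto algebra and the past set cover of an
AFT shift remain true in this generality.

\section{Background}\label{sec:bg}

\subsection*{Shift spaces and labelled graphs}

Our general reference is \cite{lm}. Throughout, $\X$ is a non-empty two-sided
shift space over a finite alphabet $\A$, with shift map $\sigma$. Its language,
including the empty word $\epsilon$, is $\B(\X)$, and its set of right-rays is
$\X^+$. By compactness, a one-sided sequence lies in $\X^+$ exactly when all its
prefixes lie in $\B(\X)$. We write $x_{[i,j)}=x_i\cdots x_{j-1}$ and abbreviate
``shift of finite type'' to SFT.

Directed graphs may be infinite. The vertex set of $E$ is $E^0$, and circuits have
positive length. A graph is \emph{irreducible} if there is a path from each vertex
to each other vertex, and \emph{row-finite} if each vertex emits finitely many
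edges. A labelled graph \emph{presents} $\X$ if the labels of its finite paths are
the words of $\B(\X)$. A \emph{representative} of a word or sequence is a path
with that label.

A labelled graph is \emph{left-resolving} (\emph{right-resolving}) if no vertex
receives (emits) two edges with the same label. It is \emph{right-closing} if
there is a \emph{delay} $D\ge0$ such that two paths of length $D+1$ with the same
source and label have the same first edge. By induction, two paths of length $k+D$
with the same source and label then have the same first $k$ edges. A right-closing
graph without sinks is row-finite, since no vertex can emit more than $|\A|^{D+1}$
edges.

\subsection*{Krieger and Fischer covers}

The \emph{predecessor sets} of $w\in\B(\X)$ and $x\in\X^+$ are
\[
P(w)=\{u: uw\in\B(\X)\},\qquad P(x)=\{u: ux\in\X^+\},
\]
where $u$ ranges over finite words. They are related by
\begin{equation}\label{eq:limits}
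P(x)=\bigcap_{k}P(x_{[0,k)}),\qquad P(w)=\bigcup_{wx\in\X^+}P(wx).
\end{equation}
If $p$ is a predecessor set and $w\in p$, put $w\cdot p=\{u:uw\in p\}$. Then
$w\cdot P(z)=P(wz)$ for a word or ray $z$, and
\begin{equation}\label{eq:mono}
w\in p\subseteq q\quad\Longrightarrow\quad w\cdot p\subseteq w\cdot q .
\end{equation}

\begin{dfn}
The \emph{left Krieger cover} $E_K$ has the sets $P(x)$, $x\in\X^+$, as vertices.
The \emph{past set cover} $E_P$ has the sets $P(w)$, $w\in\B(\X)$, as vertices. In
both graphs there is one edge labelled $a$ from $a\cdot p$ to $p$ for each vertex
$p$ and each letter $a\in p$.
\end{dfn}

\noindent
Both are left-resolving presentations of $\X$. The labels of the paths ending at
$p$ are exactly the words $w\in p$, and the path labelled $w$ starts at
$w\cdot p$. Each $x\in\X^+$ has a representative in $E_K$ with vertices
$P(x),P(\sigma x),\dots$. By compactness, using left-rays in place of finite pasts
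gives isomorphic labelled graphs. Thus $E_K$ and $E_P$ account for all the covers
in \cite{bep} other than the Fischer cover.

A word $m\in\B(\X)$ is (intrinsically) \emph{synchronising} if $P(mv)=P(m)$
whenever $mv\in\B(\X)$. By \eqref{eq:limits} this holds if and only if $P(mx)$ is
the same for all $mx\in\X^+$, and the common value is then $P(m)$. A word of
$\B(\X)$ which contains a synchronising word is synchronising. The shift is an SFT
if and only if all sufficiently long words are synchronising
\cite[Theorem 2.1.8]{lm}.

\begin{dfn}
The shift $\X$ is \emph{synchronised} if it is irreducible and has a synchronising
word. Its \emph{left Fischer cover} $E_F$ is then the subgraph of $E_K$, and of
$E_P$, induced by the vertices $P(m)$ with $m$ synchronising. For a word or
right-ray $z$, we let $S(z)$ be the set of sources of the representatives of $z$
in $E_F$.
\end{dfn}

\noindent
Irreducible sofic shifts are synchronised. The graph $E_F$ is countable. It is
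finite exactly when $\X$ is sofic, and is then the minimal left-resolving
presentation (see \cite{kri,ff,lm}). The right Krieger and Fischer covers are
defined symmetrically from follower sets, and every statement below has a mirror
image. The next two lemmas are standard; we prove them because we need them for
infinite graphs.

\begin{lem}\label{lem:basic}
Let $\X$ be synchronised.
\begin{itemize}
\item[(i)] The graph $E_F$ is an irreducible presentation of $\X$, and a path in
$E_K$ or $E_P$ which ends in $E_F$ lies in $E_F$. Hence each of $E_K$ and $E_P$ is
irreducible if and only if it equals $E_F$.
\item[(ii)] A path labelled by a synchronising word $m$ starts at $P(m)$. Every
vertex of $E_F$ contains a synchronising word.
\item[(iii)] If $x\in\X^+$ and $p\in S(x)$ then $p\subseteq P(x)$. If every
right-ray has a representative in $E_F$, then $P(x)=\bigcup_{p\in S(x)}p$ for all
$x\in\X^+$.
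\end{itemize}
\end{lem}

\begin{proof}
Let $m,m'$ be synchronising. If $w\in P(m)$ then $w\cdot P(m)=P(wm)\in E_F^0$, so
no path enters $E_F$ from outside. Given $w\in\B(\X)$, choose $u,v$ with
$muwvm'\in\B(\X)$. The path labelled $muwv$ which ends at $P(m')$ starts at
$P(muwvm')=P(m)$. This proves (i) and the second part of (ii). The first part of
(ii) holds because $m\cdot P(z)=P(mz)=P(m)$.

If $u\in p\in S(x)$ then $ux$ labels a path, so $u\in P(x)$. Conversely, a
representative of $ux$ in $E_F$ reaches after $|u|$ steps a vertex $p\in S(x)$
with $u\in p$.
\end{proof}

\begin{lem}\label{lem:recognise}
Let $E$ be an irreducible left-resolving presentation of $\X$ in which some letter
$b$ labels exactly one edge. For $v\in E^0$ let $P_E(v)$ be the set of labels of
finite paths ending at $v$, and suppose that these sets are distinct. Then $\X$ is
synchronised, $v\mapsto P_E(v)$ identifies $E$ with $E_F$, and every word with
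exactly one representative is synchronising.
\end{lem}

\begin{proof}
If $w$ has exactly one representative, with source $v$, then $P(wu)=P_E(v)$
whenever $wu\in\B(\X)$. So $w$ is synchronising and $P(w)=P_E(v)$. This applies to
every word of $\B(\X)$ ending in $b$. Every vertex emits a path with such a label,
and every synchronising word is a prefix of such a word, so $v\mapsto P_E(v)$ is a
bijection onto $E_F^0$. Finally, $v$ receives an edge labelled $a$ exactly when
$a\in P_E(v)$, and the source $v'$ of that edge has $P_E(v')=a\cdot P_E(v)$.
\end{proof}

\subsection*{AFT shifts}

An irreducible sofic shift is AFT, in the sense of Marcus \cite{marc}, if and only
if $E_F$ is right-closing (see \cite[Section 2]{bep}). The latter condition makes
sense for any synchronised shift, and it has the following consequence.

\begin{lem}\label{lem:separate}
Let $\X$ be synchronised, with $E_F$ right-closing with delay $D$. Let
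$p,q\in S(w)$ for some word $w$ of length $D$. If $p\cap q$ contains a
synchronising word, and in particular if $p\subseteq q$, then $p=q$.
\end{lem}

\begin{proof}
Let $m\in p\cap q$ be synchronising; when $p\subseteq q$, such a word exists by
Lemma \ref{lem:basic}(ii). The paths labelled $m$ which end at $p$ and at $q$ both
start at $P(m)$. Both extend to paths labelled $mw$, and so they coincide.
\end{proof}

\subsection*{Matsumoto algebras}

We write $\OX$ for the Matsumoto algebra of $\X^+$, in the version of
\cite{c2,de}. Only two facts about it are needed.
\begin{itemize}
\item[(M1)] Define operators $T_a$, $a\in\A$, on $\ell^2(\X^+)$ by
$T_ae_x=e_{ax}$ if $ax\in\X^+$, and $T_ae_x=0$ otherwise. The $C^*$-algebra they
generate is a quotient of $\OX$ (see \cite{de}).
\item[(M2)] If $\X$ is sofic then $\OX\cong C^*(E_K)$ (see \cite{c} and
\cite[Corollary 6.8]{bp}). As $E_K$ is finite with no sinks or sources, it follows
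from \cite[Proposition 5.1]{bprs} that $\OX$ is simple if and only if $E_K$ is
irreducible and is not a single circuit.
\end{itemize}

\section{A shift with an irreducible left Krieger cover is synchronised}
\label{sec:sync}

We begin with a reduction which is valid for every shift space. The connection
between countable covers and synchronisation goes back to Fiebig and Fiebig
\cite{ff}; we give a direct proof of the statement we need.

\begin{thm}\label{thm:general}
The left Krieger cover of a shift space $\X$ is irreducible if and only if $\X$ is
synchronised and, for every $x\in\X^+$, the set $S(x)$ has a greatest element with
respect to inclusion.
\end{thm}

\begin{proof}
If the condition holds then no $S(x)$ is empty, so by Lemma \ref{lem:basic}(iii)
each $P(x)$ is the greatest element of $S(x)$. Thus $E_K=E_F$.

Suppose that $E_K$ is irreducible. Then so is $\X$. For $u\in\B(\X)$ the set
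$F(u)=\{x\in\X^+:u\in P(x)\}$ is closed. Let $R$ be the set of points of $\X^+$
which lie on the boundary of no $F(u)$. It is a dense $G_\delta$ subset of $\X^+$,
and hence a non-empty Baire space. Each $F(u)\cap R$ is clopen in $R$, so the
level sets of $P$ on $R$ are closed in $R$.

If $z\in R$ and $vz\in\X^+$ then $vz\in R$. Indeed, if $vz\in F(u)$ then
$z\in F(uv)$, so $F(uv)$ is a neighbourhood of $z$, and so $F(u)$ is a
neighbourhood of $vz$.

Fix $z\in R$. Every vertex of $E_K$ is the source of a path to $P(z)$, so has the
form $P(vz)$. In particular there are countably many vertices. By Baire's theorem
there are $m\in\B(\X)$ and a vertex $p$ such that $P(z')=p$ for all $z'\in R$
beginning with $m$. Given $my\in\X^+$, write $P(y)=P(vz)$. Then $mvz\in R$ and
\[
P(my)=m\cdot P(y)=P(mvz)=p .
\]
Hence $m$ is synchronising. Now $E_K=E_F$ by Lemma \ref{lem:basic}(i), so
$P(x)\in S(x)$ for every $x$, and $P(x)$ is the greatest element by Lemma
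\ref{lem:basic}(iii).
\end{proof}

\section{Reducibility of the left Krieger cover of a sofic shift}\label{sec:main}

\noindent Two of the shifts considered in \cite{bep} suggest what to look for.

\begin{example}
Let $\X$ be the shift over $\{a,b,c\}$ in which the words $cb^kc$, $k\ge0$, are
forbidden \cite[Example 4.1]{bep}. Its left Fischer cover has two vertices
$P(c)\subsetneq P(a)=\B(\X)$, each with a loop labelled $b$. Their union
$P(b^\infty)$ is again a vertex of $E_F$, and $E_K=E_F$. The left Fischer cover of
the even shift also has two vertices, each with a circuit labelled $00$. This time
neither contains the other, and their union $P(0^\infty)$ is a new vertex of
$E_K$.
\end{example}

\begin{dfn}
Let $\X$ be an irreducible sofic shift. A pair $\{p,q\}$ of vertices of $E_F$ is
\emph{bounded} if $p\cup q\subseteq t$ for some $t\in E_F^0$. The labelled graph
$\Gamma(\X)$ has the unbounded pairs as its vertices. It has an edge labelled $a$
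from $\{a\cdot p,a\cdot q\}$ to $\{p,q\}$ whenever $a\in p\cap q$ is a letter and
both pairs are unbounded.
\end{dfn}

\noindent
An unbounded pair has two distinct elements, so $\Gamma(\X)$ has at most
$\binom n2$ vertices, where $n=|E_F^0|$.

We need one lemma before the main theorem. It is a form of the known fact that
every vertex of the Krieger cover is connected to the predecessor set of a
periodic ray (see \cite[Section 2]{th1}, and compare the use of idempotents in
\cite{cs}). Part (ii) is what will allow us to pass from pairs to larger sets.

\begin{lem}\label{lem:retract}
Let $\X$ be an irreducible sofic shift. Every right-ray has a representative in
$E_F$. For each $x\in\X^+$ there are $i\ge0$ and a non-empty word $e$ such that
$S=S(\sigma^ix)$ has the following properties:
\begin{itemize}
\item[(i)] $e\in p$ and $e\cdot p=p$ for all $p\in S$;
\item[(ii)] $e\cdot t\in S$ for every $t\in E_F^0$ with $e\in t$.
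\end{itemize}
\end{lem}

\begin{proof}
For $y\in\X^+$ the non-empty finite sets $S(y_{[0,k)})$ decrease with $k$, and by
K\"onig's lemma their intersection is $S(y)$. Thus
$S(y)=S(y_{[0,k)})\neq\emptyset$ for all large $k$.

Choose a set $S$ which equals $S(\sigma^jx)$ for infinitely many $j$. Let $i$ be
one such index, and let $j>i$ be another, so large that $w=x_{[i,j)}$ has
$S(w)=S$. Every element of $S(\sigma^ix)$ is $w\cdot q$ for some
$q\in S(\sigma^jx)$. So the partial map $q\mapsto w\cdot q$ takes a subset of the
finite set $S$ onto $S$, and must be a permutation of $S$. Let $k$ be the order of
this permutation and put $e=w^k$. Then (i) holds, and (ii) holds because
$e\cdot t\in S(e)\subseteq S(w)=S$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\X$ be an irreducible sofic shift whose left Fischer cover has $n$ vertices.
The following are equivalent.
\begin{enumerate}
\item The left Krieger cover of $\X$ is irreducible.
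\item For every $x\in\X^+$, the set $P(x)$ is contained in a vertex of $E_F$.
\item For every periodic ray $w^\infty\in\X^+$ with $1\le|w|\le\binom n2$, the set
$P(w^\infty)$ is contained in a vertex of $E_F$.
\item The graph $\Gamma(\X)$ has no circuit.
\item If two circuits of $E_F$ with the same label are based at $p$ and $q$, then
$\{p,q\}$ is bounded.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:basic}(i) gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is
trivial.

(3)$\Rightarrow$(4). Suppose that $\Gamma(\X)$ has a circuit. Take a shortest one,
based at $\{p,q\}$ and labelled $w$. Then $|w|\le\binom n2$ and
$\{w\cdot p,w\cdot q\}=\{p,q\}$. Hence $w^2$ labels circuits of $E_F$ at both $p$
and $q$, so $p\cup q\subseteq P(w^\infty)$. By (3) the pair $\{p,q\}$ is bounded,
a contradiction.

(4)$\Rightarrow$(5). Suppose that $w$ labels circuits at $p$ and $q$, and that
$\{p,q\}$ is unbounded. Write $w=uv$. If some $t\in E_F^0$ contained $v\cdot p$
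and $v\cdot q$, then by \eqref{eq:mono} the vertex $u\cdot t$ of $E_F$ would
contain $w\cdot p=p$ and $w\cdot q=q$. So the pairs $\{v\cdot p,v\cdot q\}$, with
$v$ a suffix of $w$, are all unbounded. They form a circuit of $\Gamma(\X)$.

(5)$\Rightarrow$(1). Let $x\in\X^+$, and take $i$, $e$ and $S$ from Lemma
\ref{lem:retract}. Any $p,q\in S$ carry circuits labelled $e$, so by (5) there is
$t\in E_F^0$ with $p\cup q\subseteq t$. Since $e\in p\subseteq t$, the vertex
$e\cdot t$ is defined and belongs to $S$. By \eqref{eq:mono},
\[
p\cup q=(e\cdot p)\cup(e\cdot q)\subseteq e\cdot t .
\]
Thus any two elements of $S$ have an upper bound \emph{in $S$}. As $S$ is finite
and non-empty it has a greatest element, which is $P(\sigma^ix)$ by Lemma
\ref{lem:basic}(iii). Therefore $P(\sigma^ix)\in E_F^0$, and so
$P(x)=x_{[0,i)}\cdot P(\sigma^ix)\in E_F^0$. Hence $E_K=E_F$.
\end{proof}

\noindent
A reducible shift has no irreducible presentation, so Theorem \ref{thm:main}
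decides the matter for all sofic shifts. The last assertion of the next corollary
is \cite[Theorem 4.6]{bep}.

\begin{cor}\label{cor:aft}
Let $\X$ be an irreducible strictly sofic shift. If $E_K$ is irreducible, then
there are vertices $p\subsetneq q$ of $E_F$ which carry circuits with the same
label. In particular, $E_K$ is reducible if $\X$ is AFT.
\end{cor}

\begin{proof}
Since $\X$ is strictly sofic, $E_F$ has two distinct circuits with the same label
$w$ \cite[Lemma 4.4]{bep}. Their base points differ because $E_F$ is
left-resolving. If $E_K=E_F$, then $q=P(w^\infty)$ is a vertex of $E_F$ with
$w\cdot q=q$. It contains both base points, and so contains one of them properly.
By Lemma \ref{lem:separate} this cannot happen if $E_F$ is right-closing.
\end{proof}

\begin{cor}\label{cor:simple}
Let $\X$ be a sofic shift. Then $\OX$ is simple if and only if $\X$ is infinite
and irreducible and $\Gamma(\X)$ has no circuit.
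\end{cor}

\begin{proof}
A finite irreducible left-resolving graph presents a finite shift exactly when it
is a single circuit. Now apply (M2) and Theorem \ref{thm:main}.
\end{proof}

\noindent The bound in Theorem \ref{thm:main}(3) cannot be lowered, even for AFT
shifts.

\begin{example}\label{ex:sharp}
Let $n\ge2$ and $N=\binom n2$, and list the two-element subsets of $\mathbf Z/n$
as $J_1,\dots,J_N$, with indices read modulo $N$. Form a labelled graph on
$\mathbf Z/n$ as follows. For each $j$ there is an edge labelled $b_j$ from $j$ to
$j+1$. For each $i$ there are two edges labelled $a_i$, which take $J_i$
bijectively to $J_{i+1}$. The graph is irreducible and both left- and
right-resolving, and $j+1$ is the only vertex to receive $b_j$. By Lemma
\ref{lem:recognise} it is the left Fischer cover of an AFT shift, and every pair
of distinct vertices is unbounded. The word $(a_1\cdots a_N)^2$ labels circuits at
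both elements of $J_1$, so $E_K$ is reducible.

The words $b_j$, and the words $a_ia_k$ with $k\ne i+1$, have at most one
representative. A periodic ray $w^\infty$ with $|w|<N$ contains one of these
words. It therefore has a synchronising prefix, and $P(w^\infty)\in E_F^0$.
\end{example}

\begin{rmks}
\begin{itemize}
\item[(i)] Condition (5) explains the non-AFT shift of \cite[Example 4.9]{bep}.
Two vertices there carry circuits labelled $00$. One receives the letter $1$, the
other receives $B$, and no vertex receives both.
\item[(ii)] Condition (2) is the counterpart, for sofic shifts, of the collective
cofinality of \cite{de}. The new content of Theorem \ref{thm:main} is that pairs
of vertices suffice.
\item[(iii)] Unlike the AFT property, irreducibility of $E_K$ depends on the
direction of time. Over $\{0,a,b,c\}$, forbid $a0^kb$, $b0^kb$ and $c0^kc$ for all
$k\ge0$. This shift is irreducible and sofic, and its synchronising words are
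those containing a non-zero letter. Since $P(a)=\B(\X)$, condition (2) holds. The
left-ray $\cdots000$ can be followed by each of $b$ and $c$, while no
synchronising word can. So the right Krieger cover is reducible.
\end{itemize}
\end{rmks}

\section{Deciding reducibility}\label{sec:decide}

Theorem \ref{thm:main} lets us decide reducibility without constructing $E_K$. We
use the familiar technique of searching a graph of pairs, as in
\cite[Section 3.4]{lm} and \cite{cf}.

\begin{prop}\label{prop:poly}
Given the left Fischer cover of an irreducible sofic shift, with $n$ vertices, one
can decide in time $O(|\A|n^2+n^3)$ whether $E_K$ is irreducible and whether $\OX$
is simple.
\end{prop}

\begin{proof}
On ordered pairs of vertices, draw an arrow from $(p,q)$ to $(a\cdot p,a\cdot q)$
for each letter $a\in p\cap q$. By considering a shortest word in $p\setminus q$,
we see that $p\not\subseteq q$ if and only if the arrows lead from $(p,q)$ to a
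pair whose first entry receives a letter which the second does not. One backward
search therefore finds all inclusions in time $O(|\A|n^2)$. The bounded pairs are
then found in time $O(n^3)$, and $\Gamma(\X)$ is tested for circuits in time
$O(|\A|n^2)$. Finally, $\X$ is finite exactly when $E_F$ is a single circuit.
\end{proof}

We now translate Theorem \ref{thm:main} to the right Fischer cover. A non-empty
set $V$ of vertices of a right-resolving graph is \emph{carefully synchronised} by
a word $w$ if $w$ labels a path from every vertex of $V$ and these paths all end
at the same vertex.

\begin{lem}\label{lem:careful}
Let $G$ be the right Fischer cover of an irreducible sofic shift $\X$. For
$x\in\X^+$ let $V(x)$ be the set of sources of the representatives of $x$ in $G$.
Then the left Krieger cover is irreducible if and only if every $V(x)$ can be
carefully synchronised.
\end{lem}

\begin{proof}
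We use the mirror image of Lemma \ref{lem:basic}. Suppose that $P(x)=P(m)$ with
$m$ synchronising. A vertex $v\in V(x)$ is the follower set of a synchronising
word $m'$, and $m'\in P(x)=P(m)$. So $m$ labels a path from $v$. All paths
labelled $m$ end at the same vertex, so $m$ carefully synchronises $V(x)$.

Conversely, suppose that $w$ carefully synchronises $V(x)$. The common terminal
vertex emits a path with a synchronising label. Appending this label to $w$, we
get a synchronising word $m$ which labels a path from every vertex of $V(x)$. If
$u\in P(x)$, then a representative of $ux$ in the finite graph $G$ reaches $V(x)$
after $|u|$ steps, so $um\in\B(\X)$. Thus $P(x)\subseteq P(m)$. If this holds for
all $x$, then condition (2) of Theorem \ref{thm:main} is satisfied.
\end{proof}

\noindent
Martyugin \cite{mart} proved that it is PSPACE-complete to decide whether the
whole vertex set of a finite right-resolving graph can be carefully synchronised.
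See also \cite{vorel}, where irreducible graphs are treated.

\begin{thm}\label{thm:pspace}
Given the right Fischer cover of an irreducible sofic shift $\X$, it is
PSPACE-complete to decide whether the left Krieger cover is irreducible. The same
is true of deciding whether $\OX$ is simple.
\end{thm}

\begin{proof}
Let the given graph have $n$ vertices. Draw an arrow labelled $a$ from a non-empty
vertex set $V$ to the set of its $a$-successors whenever every vertex of $V$ emits
$a$. A set is contained in some $V(x)$ exactly when an infinite sequence of
arrows, or equivalently a sequence of $2^n$ arrows, starts at it. It can be
carefully synchronised exactly when the arrows lead from it to a singleton, and
this property passes to non-empty subsets. Both conditions can be tested in
nondeterministic polynomial space, and hence in polynomial space by Savitch's
theorem \cite{sav}. Running through all $V$ and using Lemma \ref{lem:careful}, we
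see that both problems are in PSPACE.

For hardness, take a right-resolving graph $H$ with vertex set $\mathbf Z/n$,
$n\ge2$. Using new letters, add a loop labelled $e$ at every vertex and an edge
labelled $b_j$ from $j$ to $j+1$ for every $j$. By the mirror image of Lemma
\ref{lem:recognise}, the resulting graph $G$ is the right Fischer cover of an
infinite irreducible sofic shift. Since $V(e^\infty)=\mathbf Z/n$, Lemma
\ref{lem:careful} shows that $E_K$ is irreducible, or equivalently $\OX$ is
simple, exactly when $\mathbf Z/n$ can be carefully synchronised in $G$. A
shortest word which does so contains no $e$, since $e$ moves nothing. It contains
no $b_j$, since $b_j$ can be applied only to a set which is already a singleton.
So $\mathbf Z/n$ can be carefully synchronised in $G$ if and only if it can be in
$H$.
\end{proof}

\section{Right-closing covers of shifts which are not sofic}\label{sec:nonsofic}

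We now ask whether \cite[Theorem 4.6]{bep} holds for all synchronised shifts with
a right-closing left Fischer cover. For these shifts Theorem \ref{thm:general}
takes a simple form.

\begin{prop}\label{prop:unique}
Let $\X$ be synchronised, with $E_F$ right-closing. Then $E_K$ is irreducible if
and only if every right-ray has exactly one representative in $E_F$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:separate}, distinct elements of $S(x)$ are incomparable. So
$S(x)$ has a greatest element exactly when it is a singleton. Since $E_F$ is
right-closing, a representative of $x$ is determined by its source.
\end{proof}

\noindent
For a finite cover this forces $\X$ to be an SFT. For an infinite cover it does
not, even when the delay is $0$.

\begin{example}\label{ex:counter}
Let $\xi=\xi_0\xi_1\cdots=01\,001\,0001\cdots$. Consider the labelled graph over
$\{0,1,a,b\}$ with vertices $h$, $u_i$ $(i\ge0)$ and $v_k$ $(k\ge0)$, and edges
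\[
\cdots\xrightarrow{\,0\,}v_2\xrightarrow{\,0\,}v_1\xrightarrow{\,0\,}v_0
\xrightarrow{\,1\,}h\xrightarrow{\,b\,}u_0\xrightarrow{\,\xi_0\,}u_1
\xrightarrow{\,\xi_1\,}u_2\xrightarrow{\,\xi_2\,}\cdots .
\]
Add two loops at $h$, labelled $0$ and $a$. For each $k\ge0$, add an edge labelled
$a$ to $v_k$ from the vertex $u_i$ which is entered by the $(k+1)$st occurrence of
$1$ in $\xi$.

This graph is irreducible and both left- and right-resolving, and $b$ labels one
edge. A word beginning with $b$ has at most one representative, and every vertex
receives such a word. By Lemma \ref{lem:recognise} the graph is the left Fischer
cover of the synchronised shift $\X$ which it presents. It is infinite, so $\X$ is
not sofic.

We claim that every $x\in\X^+$ has exactly one representative. No path from $h$ is
labelled $0^k1$. Hence a path labelled $10^k1$ runs along the vertices $u_i$,
where its position is determined by $k$, and a path labelled $a0^k1$ begins with
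the edge labelled $a$ into $v_k$. So each of the words $b$, $10^k1$ and $a0^k1$
$(k\ge0)$ has at most one representative. If $x$ contains one of them, then every
long prefix of $x$ has exactly one representative, because the graph is left- and
right-resolving. These paths are nested and give the unique representative of $x$.
Otherwise $x=y$ or $x=0^k1y$, with $y\in\{0,a\}^{\mathbf N}$. No infinite path
from a vertex $u_i$ or $v_k$ uses only the labels $0$ and $a$. So the only
representative of $y$ stays at $h$, and the only representative of $0^k1y$ starts
at $v_k$. This proves the claim, and $E_K$ is irreducible by Proposition
\ref{prop:unique}.
\end{example}

We shall show that the theorem of \cite{bep} is restored if both Krieger covers
are taken into account. The next lemma collects what we need.

\begin{lem}\label{lem:phi}
Let $\X$ be synchronised, with $E_F$ right-closing with delay $D$, and suppose
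that its left and right Krieger covers are irreducible. Define
$\phi:\X\to E_F^0$ by $\phi(x)=P(x_{[0,\infty)})$. Then each $x\in\X$ has exactly
one representative in $E_F$, whose vertex at time $i$ is $\phi(\sigma^ix)$.
Moreover:
\begin{itemize}
\item[(i)] if $x_{(-\infty,D)}=y_{(-\infty,D)}$ then $\phi(x)=\phi(y)$;
\item[(ii)] if $k\ge0$, $\phi(x)=\phi(y)$ and $x_{[0,k+D)}=y_{[0,k+D)}$, then
$\phi(\sigma^kx)=\phi(\sigma^ky)$;
\item[(iii)] the level sets of $\phi$ are closed;
\item[(iv)] for finite $H\subseteq E_F^0$, the set
$Z_H=\{x\in\X:\phi(\sigma^ix)\in H\text{ for all }i\in\mathbf Z\}$ is an SFT or
is empty.
\end{itemize}
\end{lem}

\begin{proof}
The first assertion follows from $E_K=E_F$ and Proposition \ref{prop:unique}, and
then (ii) is the right-closing property.

For (i), the mirror image of Lemma \ref{lem:basic}(i) shows that the common
left-ray $x_{(-\infty,0)}$ has the same follower set as some synchronising word
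$m$. Hence $m\in\phi(x)\cap\phi(y)$. Both vertices lie in $S(x_{[0,D)})$, so they
are equal by Lemma \ref{lem:separate}.

For (iii), Proposition \ref{prop:unique} shows that $\phi(x)=p$ exactly when
$p\in S(x_{[0,\infty)})$. As $E_F$ is row-finite, by K\"onig's lemma this holds
exactly when $p\in S(x_{[0,k)})$ for all $k$, which is a closed condition.

For (iv), the labelling maps the edge shift of the finite subgraph induced by $H$
bijectively onto $Z_H$. It is therefore a conjugacy, and a shift conjugate to an
SFT is an SFT \cite[Theorem 2.1.10]{lm}.
\end{proof}

\begin{thm}\label{thm:twosided}
Let $\X$ be a synchronised shift whose left Fischer cover is right-closing. Then
the left and right Krieger covers of $\X$ are both irreducible if and only if $\X$
is an SFT.
\end{thm}

\begin{proof}
In an SFT all long words are synchronising, so each Krieger cover equals the
corresponding Fischer cover. Conversely, suppose that both covers are irreducible,
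and let $\phi$ be as in Lemma \ref{lem:phi}. Call a closed set $Y\subseteq\X$ with
$\sigma Y=Y$ \emph{large} if $\phi(Y)$ is infinite, that is, if $Y$ lies in no
$Z_H$ with $H$ finite. By Lemma \ref{lem:phi}(iv) it is enough to show that $\X$
is not large. Suppose that it is.

\smallskip\noindent\emph{Step 1: there is a minimal large set.}
Suppose that the intersection of a chain of large sets lay in some $Z_H$. Now
$Z_H$ is defined by finitely many forbidden words, and by compactness each of them
is absent from some member of the chain. So some member would lie in $Z_H$, which
is impossible. By Zorn's lemma there is a minimal large set $Y$.

\smallskip\noindent\emph{Step 2: the discontinuities of $\phi|_Y$ lie in an SFT.}
Let $U$ be the set of points of $Y$ at which $\phi|_Y$ is locally constant. It is
open in $Y$. It is non-empty by Baire's theorem, since $\phi$ has countably many
level sets and they are closed. Lemma \ref{lem:phi}(ii) and the identity
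$\phi(x)=x_0\cdot\phi(\sigma x)$ give $\sigma U=U$. By minimality of $Y$, we have
$Y\setminus U\subseteq Z:=Z_H$ for some finite $H$. Enlarging $H$, we may assume
that $Z\neq\emptyset$.

The values of $\phi$ divide the right-rays of $Z$ into finitely many disjoint
compact sets. So there are $N\ge1$ and a function $\psi$ with
$\phi(z)=\psi(z_{[0,N)})$ for all $z\in Z$. We take $N$ so large that $Z$ is also
defined by forbidden words of length $N$. Then any finite or one-sided sequence of
length at least $N$, all of whose $N$-blocks lie in $\B(Z)$, extends to a point of
$Z$. Put
\[
C=\{y\in Y: y_{[0,N)}\notin\B(Z)\}.
\]
This set is clopen in $Y$ and contained in $U$. Hence $\phi$ and $\phi\circ\sigma$
are locally constant on $C$, and $\phi(C)$ is finite.

\smallskip\noindent\emph{Step 3: there is $L\ge1$ such that}
\begin{equation}\label{eq:enter}
y\in C\ \text{ and }\ \sigma y,\dots,\sigma^Ly\notin C
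\quad\Longrightarrow\quad \phi(\sigma y)=\psi(y_{[1,N+1)}).
\end{equation}
Let $C'$ be the set of $y\in C$ with $\sigma y\notin C$ and
$\phi(\sigma y)\ne\psi(y_{[1,N+1)})$. It is compact. If $y\in Y$ has
$\sigma^iy\notin C$ for all $i\ge1$, then $y_{[1,\infty)}$ is a right-ray of $Z$,
so $\phi(\sigma y)=\psi(y_{[1,N+1)})$ and $y\notin C'$. Thus the relatively open
sets $\sigma^{-i}C$, $i\ge1$, cover $C'$. A finite subcover gives $L$.

\smallskip\noindent\emph{Step 4: the contradiction.}
Every vertex of $E_F$ emits and receives finitely many edges, and $\phi(Y)$ is
infinite. So we can choose $y\in Y$ such that $\phi(y)\notin H$ and no path of
length at most $L+D$ joins $\phi(y)$ and $\phi(C)$, in either direction. Then
$\sigma^iy\notin C$ for $|i|\le L+D$.

Suppose first that $\sigma^iy\notin C$ for all $i\le D$. Then some $z\in Z$ agrees
with $y$ on $(-\infty,D+N)$. Lemma \ref{lem:phi}(i) gives $\phi(y)=\phi(z)\in H$,
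a contradiction.

Otherwise there is $k\ge L$ such that $\sigma^{-k-1}y\in C$ and
$\sigma^iy\notin C$ for $-k\le i\le D$. Choose $z\in Z$ which agrees with $y$ on
$[-k,D+N)$. Applying \eqref{eq:enter} to $\sigma^{-k-1}y$ gives
\[
\phi(\sigma^{-k}y)=\psi(y_{[-k,-k+N)})=\phi(\sigma^{-k}z).
\]
By Lemma \ref{lem:phi}(ii) we again have $\phi(y)=\phi(z)\in H$, a contradiction.
\end{proof}

\begin{rmk}
Reverse all edges in Example \ref{ex:counter}. By Lemma \ref{lem:recognise} the
result is the left Fischer cover of the reversed shift. No two distinct circuits
in it have the same label, yet by Theorem \ref{thm:twosided} the left Krieger
cover of the reversed shift is reducible. So the implication (5)$\Rightarrow$(1)
of Theorem \ref{thm:main} needs the shift to be sofic.
\end{rmk}

\noindent
In Theorem \ref{thm:twosided} the existence of a delay cannot be replaced by the
requirement that distinct right-infinite paths have distinct labels.

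\begin{example}
Let $\X$ be the shift over $\{0,1,a,b\}$ in which $10^k1$ is forbidden for all
$k\ge0$, and $a0^k1$ is forbidden when $k$ is not a square. Any two words can be
joined by $b$, and the letters $1$, $a$ and $b$ are synchronising. The right-ray
of zeros has the same predecessor set as $b$, and the left-ray of zeros has the
same follower set as $b$, namely $\B(\X)$. Every other ray contains a
synchronising letter. So both Krieger covers are irreducible.

The vertices of $E_F$ are $h=\B(\X)$ and $v_k=P(0^k1)$, $k\ge0$. They are distinct
because the set of squares is not eventually periodic, so $\X$ is not sofic. The
label of every infinite path from $v_k$ begins with $0^k1$, and no path from $h$
has a label of this form. Hence every vertex of an infinite path, and so the path
itself, is determined by the label.
\end{example}

\section{The Matsumoto algebra and the past set cover}\label{sec:alg}

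In contrast with Example \ref{ex:counter}, the conclusions of
\cite[Corollary 4.7 and Theorem 5.8]{bep} do not depend on the shift being sofic.
For the algebra, row-finiteness of $E_F$ is enough to give a complete answer. The
first step of the proof is a direct derivation of an instance of the strong
cofinality of \cite{de}.

\begin{thm}\label{thm:rowfinite}
Let $\X$ be a synchronised shift whose left Fischer cover is row-finite. Then
$\OX$ is simple if and only if $\X$ is infinite and sofic and $\Gamma(\X)$ has no
circuit. In particular, if $E_F$ is right-closing, then $\OX$ is simple if and
only if $\X$ is an infinite SFT.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and Corollaries \ref{cor:aft} and \ref{cor:simple}, we
need only show that $E_F$ is finite when $\OX$ is simple. In that case the algebra
$A$ generated by the operators in (M1) is simple, and it contains
$1=\sum_aT_aT_a^*$. Let $m=m_1\cdots m_l$ be a non-empty synchronising word, and
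put $T_m=T_{m_1}\cdots T_{m_l}\ne0$. The closed ideal generated by $T_m^*$ is $A$,
so
\[
\Big\|1-\sum_{j}c_jT_m^*b_j\Big\|<1
\]
for some finite sum in which $c_j\in A$ and each $b_j$ is a product of generators
and their adjoints. Let $N$ bound the number of factors in these products. Each
$b_j$ sends $e_x$ either to $0$ or to some $e_{u\sigma^kx}$ with $|u|,k\le N$. For
every $x\in\X^+$, some $T_m^*b_je_x$ is non-zero. So there are $u$ and $k$, with
$|u|,k\le N$, such that $u\sigma^kx$ lies in $\X^+$ and begins with $m$.

Let $q\in E_F^0$. Choose an infinite path in $E_F$ from $q$ whose label $x$
contains $m$ infinitely often. At each time $j$ at which $m$ begins, the path is
at $P(m)=P(\sigma^jx)$. Since $E_F$ is left-resolving, it is at $P(\sigma^ix)$ at
every time $i$. Take $u$ and $k$ as above. Then there is a path of length $k$ from
$q$ to $P(\sigma^kx)$, and a path of length $|u|$ from $P(u\sigma^kx)=P(m)$ to
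$P(\sigma^kx)$, both in $E_F$. Every vertex of $E_F$ emits and receives finitely
many edges, so there are only finitely many possibilities for $q$.
\end{proof}

\begin{rmk}
Row-finiteness cannot be omitted. The $S$-gap shift for which $S$ is the set of
non-squares is synchronised and not sofic, and Wei \cite[Theorem 1.1]{wei} has
shown that its algebra is simple.
\end{rmk}

\begin{thm}\label{thm:pastset}
Let $\X$ be a synchronised shift.
\begin{itemize}
\item[(i)] The past set cover is irreducible if and only if $\B(\X)$ is a vertex
of $E_F$.
\item[(ii)] If $E_F$ is right-closing and $\X$ is not an SFT, then
$P(w)\notin E_F^0$ for arbitrarily long words $w$. In particular, the past set
cover is reducible.
\end{itemize}
\end{thm}

\begin{proof}
Every vertex $P(w)$ of $E_P$ is the source of a path to $P(\epsilon)=\B(\X)$, so
(i) follows from Lemma \ref{lem:basic}(i).

For (ii), let $D$ be the delay. There are arbitrarily long words $vw\in\B(\X)$,
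with $|v|=D$, which are not synchronising. Suppose that $P(w)\in E_F^0$ for one of
them, so that $P(vw)\in S(v)$. Given $vwu\in\B(\X)$, choose a synchronising word
$m$ with $vwum\in\B(\X)$. Then $P(vwum)\in S(v)$ and
\[
P(vwum)\subseteq P(vwu)\subseteq P(vw).
\]
By Lemma \ref{lem:separate} the three sets are equal. As $u$ was arbitrary, $vw$
is synchronising, a contradiction.
\end{proof}

\end{document}
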